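\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}

\title{On the Lefschetz inequalities for Moishezon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the hard Lefschetz theorem, the Betti numbers of a compact K\"ahler manifold satisfy $b_{j-2}\leq b_j$ up to the middle degree. It is not known whether this remains true for Moishezon manifolds, or even for smooth complete varieties. We treat the case $j=4$ in arbitrary dimension. Every compact complex manifold of dimension at least three that is bimeromorphic to a K\"ahler manifold satisfies $b_4\geq b_2-1$. We prove the sharp inequality $b_4\geq b_2$ for all modifications of K\"ahler manifolds and for complete free quotients of quasi-projective varieties by tori of small rank. The proof does not use a Lefschetz class, and such a class need not exist.
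\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold is of Fujiki's class $\cC$ if it is bimeromorphic to a compact K\"ahler manifold. This class contains the Moishezon manifolds, and therefore all smooth proper moduli spaces over $\bC$, whether or not they are projective. The cohomology of such a manifold $X$ has a Hodge decomposition \cite{DGMS}, but the hard Lefschetz theorem can fail completely. Koll\'ar \cite{Kollar} constructed a Moishezon threefold on which the product of any two classes of degree two is zero. One can still ask for the numerical consequence of the hard Lefschetz theorem, the \emph{Lefschetz inequalities}
$$b_{j-2}(X)\leq b_j(X)\qquad\text{for } j\leq \dim X.$$
As far as we know, this question is open even for smooth complete varieties. The inequality $b_1\leq b_3$ follows from the positivity of holomorphic forms (Lemma \ref{lem:forms}), so the difficulty begins with $b_2\leq b_4$. This inequality is the subject of the present article.

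The question has mainly been studied in the presence of a torus action. For smooth complete toric varieties, $b_2\leq b_4$ is the lower bound theorem of Barnette \cite{Barnette}, which Kalai \cite{Kalai} reproved using rigidity of frameworks. The other inequalities for these varieties follow from the work of Adiprasito \cite{Adiprasito} and of Papadakis and Petrotou \cite{PP}. The arguments of \cite{Kalai,Adiprasito,PP} replace the rays of the fan by generic vectors, and no such deformation is available for a general variety. A second source of inequalities is the expression of the signature as an alternating sum of Betti numbers. It was used by Cho and Kim \cite{ChoKim} for Hamiltonian circle actions (see also Li and Ren \cite{LiRen}), and Maxim and Wood \cite{MaximWood} recently established it for all complete fans. In complex dimension four it reads $\operatorname{sign}=b_4-2b_2+2$ and gives $b_4\geq b_2-1$. In higher dimensions it no longer compares $b_2$ with $b_4$.

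Our main result holds in every dimension and needs no group action.

\begin{mthm}\label{thm:main}
Let $X$ be a compact complex manifold of class $\cC$ and of dimension $n\geq 3$. Then
$$h^{3,1}(X)\geq h^{2,0}(X),\qquad h^{2,2}(X)\geq h^{1,1}(X)-1,\qquad b_4(X)\geq b_2(X)-1.$$
The sharp inequalities $h^{2,2}(X)\geq h^{1,1}(X)$ and $b_4(X)\geq b_2(X)$ hold in each of the following cases:
\begin{enumerate}
\item The space $H^{2,2}(X)$ is not spanned by products of $(1,1)$-classes.
\item There is a holomorphic map from $X$ to a K\"ahler manifold whose image has dimension at least two.
\item The manifold $X$ is a complete algebraic variety, and for some $r\leq n-5$ there is a $\bG_m^r$-torsor over $X$ with quasi-projective total space.
\item The manifold $X$ is a complete algebraic variety with $b_1(X)=0$ and Picard number at most $n-5$.
\end{enumerate}
\end{mthm}

\begin{rem*}
The theorem does not answer the question in full. It says nothing about $j\geq 5$, and for $j=4$ we have not been able to exclude the single value $b_4=b_2-1$ outside the four cases listed. Excluding it would in particular require a proof that $b_4\neq 0$ whenever $b_2=1$. Case (2) covers all modifications of compact K\"ahler manifolds and all manifolds of class $\cC$ of Albanese dimension at least two. It is not automatic, as there are smooth complete varieties without non-trivial nef line bundles \cite{FujinoPayne}.
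\end{rem*}

\begin{rem*}
The theorem gives a topological obstruction that does not follow from the $\partial\bar\partial$-lemma. A general Clemens threefold satisfies the $\partial\bar\partial$-lemma and has $b_1=b_2=0$ \cite{Friedman}. Its product with a K3 surface again satisfies the $\partial\bar\partial$-lemma, and has $b_2=22$ and $b_4=1$. This product is therefore not homotopy equivalent to any manifold of class $\cC$.
\end{rem*}

Since there may be no class whose cup product is injective on $H^2(X)$, our strategy is to bound the span of all products at once. Let $H$ be the space of real $(1,1)$-classes on $X$, and suppose that the products $H\cdot H$ span a space of smaller dimension than $H$. We pass to a smallest subspace $U\subseteq H$ for which the loss $\dim U-\dim (U\cdot H)$ is largest. Commutativity of the cup product forces $U\cdot U\cdot H=0$ (Lemma \ref{lem:shrunk}). A count of equations then produces complex classes $\alpha\in U\otimes\bC$ with $\alpha^2=0$.

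The geometric input is a sign property of such classes. If $\alpha=a+ib$ is not a multiple of a real class, the Hodge index theorem gives $a^2$ the same sign on a K\"ahler model of $X$ and on every divisor in it. As $H$ contains the sum of a K\"ahler class and an effective divisor, this contradicts $a^2\cdot H=0$ (Proposition \ref{prop:squarezero}). So all solutions of $\alpha^2=0$ are real points of projective space. They must then be finite in number, and this limits the loss to one.

Subspaces such as $U$ are the shrunk subspaces of the theory of non-commutative rank \cite{FortinReutenauer}. The principle that a failure of the Lefschetz property produces isotropic classes is familiar from \cite{Adiprasito,PP}, where genericity rules these classes out. Here the Hodge index theorem on divisors takes the place of genericity. In the appendix we use the same method to prove a relative inequality for the fibres of non-projective resolutions.

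\subsection*{Notation and conventions}
Manifolds are connected, varieties are separated and defined over $\bC$, and dimensions of manifolds are complex dimensions. Cohomology has real coefficients unless stated otherwise. For a compact K\"ahler manifold $Y$ we put $H^{p,p}(Y,\bR):=H^{p,p}(Y)\cap H^{2p}(Y,\bR)$. A class in $H^{1,1}(Y,\bR)$ is \emph{nef} if it is a limit of K\"ahler classes. In particular the class of a closed semipositive $(1,1)$-form is nef. For subspaces $U,V$ of a cohomology ring, $U\cdot V$ denotes the linear span of all products $uv$ with $u\in U$ and $v\in V$.

\section{Recollection on manifolds of class $\cC$}

We collect the standard facts that we need. Throughout this section $X$ is a compact complex manifold of class $\cC$ and of dimension $n$.

\subsection{The Hodge decomposition}\label{sec:hodge}

By resolution of singularities there is a modification $f\colon Y\to X$ such that $Y$ is a compact K\"ahler manifold. As $f_*f^*=\mathrm{id}$, the ring homomorphism $f^*$ is injective. By \cite[Section 5]{DGMS} the manifold $X$ satisfies the $\partial\bar\partial$-lemma. Its cohomology therefore has a Hodge decomposition, and both $f^*$ and $f_*$ respect the types $(p,q)$. We may thus compute all products of classes of $X$ on $Y$.

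\subsection{Kodaira decompositions}

The subring $f^*H^*(X)$ usually contains no K\"ahler class. We will use the following substitute.

\begin{defn}
Let $Y$ be a compact K\"ahler manifold. A \emph{Kodaira decomposition} of a class $\beta\in H^{1,1}(Y,\bR)$ is an expression
$$\beta=\omega+\sum_{k}e_k[E_k],$$
where $\omega$ is a K\"ahler class, the $E_k\subset Y$ are finitely many prime divisors, and the $e_k$ are non-negative real numbers.
\end{defn}

\begin{lem}\label{lem:kodaira}
The subspace $f^*H^{1,1}(X,\bR)\subseteq H^{1,1}(Y,\bR)$ contains a class that admits a Kodaira decomposition.
\end{lem}

\begin{proof}
Let $\omega$ be a K\"ahler form on $Y$. Then $T:=f_*\omega$ is a closed positive $(1,1)$-current on $X$. Pulling back its local plurisubharmonic potentials, we obtain a closed positive current $f^*T$ in the class $f^*[T]$. It agrees with $\omega$ outside the exceptional locus $E$ of $f$. Hence $f^*T-\omega=\mathbf{1}_E\, f^*T$ is a closed positive $(1,1)$-current supported on $E$. By the support theorem \cite[III.2.14]{Demailly}, it is a non-negative combination of the currents of integration along the divisorial components of $E$.
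\end{proof}

On holomorphic forms such a class behaves like a K\"ahler class.

\begin{lem}\label{lem:forms}
We have $h^{p+1,1}(X)\geq h^{p,0}(X)$ for all $0\leq p\leq n-1$.
\end{lem}

\begin{proof}
Let $\beta=\omega+\sum e_k[E_k]$ be a class as in Lemma \ref{lem:kodaira}. If $\sigma$ is a non-zero holomorphic $p$-form on $Y$, the form $\tau:=i^{p^2}\sigma\wedge\bar\sigma$ is positive and not identically zero. Therefore
$$\int_Y\tau\,\beta\,\omega^{n-p-1}=\int_Y\tau\,\omega^{n-p}+\sum_k e_k\int_{E_k}\tau\,\omega^{n-p-1}>0.$$
So multiplication by $\beta$ is injective on $H^{p,0}(Y)$. It maps $f^*H^{p,0}(X)$ to $f^*H^{p+1,1}(X)$.
\end{proof}

\subsection{The Hodge index theorem}

We use the Hodge index theorem in its mixed form.

\begin{thm}[Dinh--Nguy\^en \cite{DinhNguyen}]\label{thm:index}
Let $Y$ be a compact K\"ahler manifold of dimension $m\geq 2$, and let $\omega_1,\dots,\omega_{m-2}$ be K\"ahler classes. Then the form
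$$Q(x,y)=\int_Y x\,y\,\omega_1\cdots\omega_{m-2}$$
on $H^{1,1}(Y,\bR)$ is non-degenerate and has exactly one positive eigenvalue.
\end{thm}

If the classes $\omega_k$ are only nef, passing to a limit shows that $Q$ has at most one positive eigenvalue. We will apply this through the following lemma.

\begin{lem}\label{lem:lorentz}
Let $Q$ be a symmetric bilinear form with at most one positive eigenvalue on a finite dimensional real vector space.
\begin{enumerate}
\item If $Q(a,a)=Q(b,b)$ and $Q(a,b)=0$, then $Q(a,a)\leq 0$. If in addition $Q$ is non-degenerate and $a,b$ are linearly independent, then $Q(a,a)<0$.
\item If $Q(h,h)>0$ and $Q(h,x)=Q(x,x)=0$, then $x$ lies in the kernel of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), if $Q(a,a)>0$ then $a$ and $b$ span a positive definite plane, which is impossible. If $Q(a,a)=0$ and $a,b$ are independent, they span a totally isotropic plane. This cannot happen for non-degenerate $Q$, because such a form is negative definite on a subspace of codimension at most one.

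In (2), the form $Q$ is negative semidefinite on $h^\perp$. The isotropic vector $x\in h^\perp$ is therefore orthogonal to all of $h^\perp$. It is also orthogonal to $h$, and $h$ and $h^\perp$ span the whole space.
\end{proof}

\section{Cohomology classes of square zero}

A class with a Kodaira decomposition can annihilate non-zero classes of low degree, because the contribution of the divisors $E_k$ can cancel that of $\omega$. We now show that this cancellation does not occur for the classes arising from a non-real solution of $\alpha^2=0$.

\begin{prop}\label{prop:squarezero}
Let $Y$ be a compact K\"ahler manifold of dimension $n\geq 3$, and let $\beta\in H^{1,1}(Y,\bR)$ be a class admitting a Kodaira decomposition. Let $a,b\in H^{1,1}(Y,\bR)$ be linearly independent classes such that $(a+ib)^2=0$ in $H^4(Y,\bC)$. Then $a^2\beta\neq 0$ in $H^6(Y,\bR)$.
\end{prop}

\begin{proof}
The hypothesis says that
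\begin{equation}\label{eq:ab}
a^2=b^2\quad\text{and}\quad ab=0\qquad\text{in } H^4(Y,\bR).
\end{equation}
Write $\beta=\omega+\sum e_k[E_k]$. By Theorem \ref{thm:index} the form $\int_Y xy\,\omega^{n-2}$ is non-degenerate and has one positive eigenvalue. Thus \eqref{eq:ab} and Lemma \ref{lem:lorentz} (1) give
$$\int_Y a^2\omega^{n-2}<0.$$

For each $k$ choose an embedded resolution of $E_k$ by blow-ups with smooth centres. This gives a compact K\"ahler manifold $\widetilde E_k$ of dimension $n-1\geq 2$ and a map $g_k\colon\widetilde E_k\to Y$ that is bimeromorphic onto $E_k$. The class $g_k^*\omega$ is nef, so the form
$$(x,y)\mapsto\int_{\widetilde E_k}x\,y\,(g_k^*\omega)^{n-3}$$
has at most one positive eigenvalue on $H^{1,1}(\widetilde E_k,\bR)$. The relations \eqref{eq:ab} pull back to $\widetilde E_k$. Applying Lemma \ref{lem:lorentz} (1) again we find
$$\int_Y a^2\,[E_k]\,\omega^{n-3}=\int_{\widetilde E_k}(g_k^*a)^2(g_k^*\omega)^{n-3}\leq 0.$$
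As all $e_k$ are non-negative, these inequalities add up to $\int_Y a^2\beta\,\omega^{n-3}<0$.
\end{proof}

Real classes of square zero behave differently. They can even admit a Kodaira decomposition themselves.

\begin{example}[Koll\'ar \cite{Kollar}]\label{ex:kollar}
Let $C$ be a smooth curve of bidegree $(3,6)$ on a smooth quadric in $\bP^3$, so that $C$ has degree $9$ and genus $10$. Let $Y$ be the blow-up of $\bP^3$ along $C$, with hyperplane class $h$ and exceptional divisor $E$. Then
$$h^3=1,\qquad h^2E=0,\qquad hE^2=-9,\qquad E^3=-54.$$
The class $\beta:=3h-E$ satisfies $\beta^2h=\beta^2E=0$, and hence $\beta^2=0$ by Poincar\'e duality. The strict transform $S$ of the quadric has class $2h-E$. For large $k$ we thus have a Kodaira decomposition
$$\beta=\left(h-\tfrac1kE\right)+\tfrac1k E+S.$$
The lines on the quadric that meet $C$ three times have degree $-1$ with respect to $S$ and degree $0$ with respect to $\beta$. Blowing down $S$ along this ruling gives a Moishezon threefold whose second cohomology is spanned by $\beta$. This is the threefold mentioned in the introduction.
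\end{example}

\section{Products of $(1,1)$-classes}

In this section we prove the estimate from which everything else follows (Proposition \ref{prop:products}). It applies to any space of $(1,1)$-classes on a K\"ahler manifold that contains a class with a Kodaira decomposition. The first step is pure linear algebra.

\begin{lem}\label{lem:shrunk}
Let $H$ be a finite dimensional subspace of a commutative $\bR$-algebra. For a subspace $V\subseteq H$ put
$$\delta(V):=\dim V-\dim (V\cdot H).$$
Let $U\subseteq H$ have minimal dimension among the subspaces on which $\delta$ attains its maximum. Then $U\cdot U\cdot H=0$.
\end{lem}

\begin{proof}
Let $\lambda$ be a linear form on $U\cdot U\cdot H$ and consider the pairing
$$U\times (U\cdot H)\to\bR,\qquad (u,p)\mapsto\lambda(up).$$
Denote its rank by $t$, its left kernel by $U_0\subseteq U$ and its right kernel by $P_0\subseteq U\cdot H$. Then
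$$\dim U_0=\dim U-t,\qquad \dim P_0=\dim(U\cdot H)-t.$$
For $u_0\in U_0$, $u\in U$ and $x\in H$ we have $\lambda(u\cdot u_0x)=\lambda(u_0\cdot ux)=0$. Thus $U_0\cdot H\subseteq P_0$, and therefore $\delta(U_0)\geq\delta(U)$. By the choice of $U$ this implies $U_0=U$, which means that $\lambda=0$. As $\lambda$ was arbitrary, $U\cdot U\cdot H=0$.
\end{proof}

\begin{prop}\label{prop:products}
Let $Y$ be a compact K\"ahler manifold of dimension $n\geq 3$. Let $H\subseteq H^{1,1}(Y,\bR)$ be a subspace containing a class $\beta$ that admits a Kodaira decomposition. Then
$$\dim (H\cdot H)\geq\dim H-1.$$
If equality holds, there is a non-zero class $F\in H$ with $F^2=0$ and $F\cdot H\cdot H=0$.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{lem:shrunk}. There is nothing to prove if $\delta(H)\leq 0$, so assume $\delta(H)\geq 1$. Choose $U$ as in the lemma and put $m:=\dim U$ and $s:=\dim(U\cdot U)$. As $U\cdot U\subseteq U\cdot H$, we have
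\begin{equation}\label{eq:count}
s\leq\dim(U\cdot H)=m-\delta(U)\leq m-\delta(H)\leq m-1.
\end{equation}

\vspace{0.5em}

\noindent{\sc Step 1: Classes of square zero exist.}
The set
$$Z:=\{[\alpha]\in\bP(U\otimes\bC)\mid\alpha^2=0\}\subseteq\bP^{m-1}$$
is the common zero locus of $s$ quadratic forms, namely the coordinates of $\alpha^2$ in a basis of $U\cdot U$. As $s\leq m-1$, it is non-empty and $\dim Z\geq m-1-s$.

\vspace{0.5em}

\noindent{\sc Step 2: There are only finitely many of them.}
Let $[a+ib]\in Z$ with $a,b\in U$. By Lemma \ref{lem:shrunk} we have $a^2\beta\in U\cdot U\cdot H=0$. Proposition \ref{prop:squarezero} then shows that $a$ and $b$ are linearly dependent. Hence every point of $Z$ lies in the real projective space $\bP(U)$.

Suppose that $Z$ contained an irreducible curve. Some quotient of two real linear forms on $U$ would restrict to a non-constant rational function on this curve. This function would take only real values. But a non-constant rational function on a complex curve omits only finitely many values. So $\dim Z=0$.

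\vspace{0.5em}

\noindent{\sc Step 3: Conclusion.}
The first two steps give $s\geq m-1$, so all inequalities in \eqref{eq:count} are equalities. In particular $\delta(H)=1$, which proves the first assertion, and $U\cdot U=U\cdot H$. Let $F\in U$ represent a point of $Z$. Then $F^2=0$ and
$$F\cdot H\cdot H\subseteq (U\cdot H)\cdot H=(U\cdot U)\cdot H=0.$$
This proves the second assertion.
\end{proof}

The bound is attained by $H=\bR\beta$ in Example \ref{ex:kollar}. A small amount of further positivity rules out equality.

\begin{prop}\label{prop:nef}
In the situation of Proposition \ref{prop:products} write $\beta=\omega+\sum e_k[E_k]$. Suppose that $H$ contains a nef class $D$ with $\int_Y D^2\omega^{n-2}>0$. Then $\dim(H\cdot H)\geq\dim H$.
\end{prop}

\begin{proof}
Otherwise Proposition \ref{prop:products} gives a non-zero $F\in H$ with $F^2=0$ and $F\cdot H\cdot H=0$. On $H^{1,1}(Y,\bR)$ consider the forms
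$$Q_0(x,y)=\int_Y x\,y\,\omega^{n-2},\qquad Q_1(x,y)=\int_Y x\,y\,D\,\omega^{n-3}.$$
Both have at most one positive eigenvalue, and $Q_0$ is non-degenerate. As $D$ is nef, we have $Q_1(D,D)\geq 0$ and
$$Q_1(\beta,D)=\int_Y D^2\omega^{n-2}+\sum_k e_k\int_{E_k}D^2\omega^{n-3}>0.$$
So for large $t$ the class $h:=\beta+tD\in H$ satisfies $Q_1(h,h)>0$.

We have $Q_1(F,F)=0$ because $F^2=0$, and $Q_1(F,h)=0$ because $FhD\in F\cdot H\cdot H=0$. By Lemma \ref{lem:lorentz} (2) the class $F$ lies in the kernel of $Q_1$. In particular
$$Q_0(F,D)=Q_1(F,\omega)=0.$$
Since $Q_0(D,D)>0$ and $Q_0(F,F)=0$, the same lemma puts $F$ in the kernel of $Q_0$. Hence $F=0$, a contradiction.
\end{proof}

\section{Proof of the main result for manifolds of class $\cC$}\label{sec:classC}

We now prove the general inequalities of Theorem \ref{thm:main}, together with cases (1) and (2). Choose $f\colon Y\to X$ as in Section \ref{sec:hodge} and put
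$$H:=f^*H^{1,1}(X,\bR).$$
This space has dimension $h^{1,1}(X)$, and $H\cdot H\subseteq f^*H^{2,2}(X,\bR)$. By Lemma \ref{lem:kodaira} we may apply Proposition \ref{prop:products}, which gives
\begin{equation}\label{eq:main}
h^{2,2}(X)\geq\dim(H\cdot H)\geq h^{1,1}(X)-1.
\end{equation}
Lemma \ref{lem:forms} gives $h^{3,1}(X)\geq h^{2,0}(X)$. By the Hodge decomposition,
$$b_4-b_2=2h^{4,0}+2\,(h^{3,1}-h^{2,0})+(h^{2,2}-h^{1,1})\geq h^{2,2}-h^{1,1}.$$
This proves $b_4(X)\geq b_2(X)-1$. It also shows that in the four special cases it suffices to prove $h^{2,2}(X)\geq h^{1,1}(X)$.

In case (1) the first inequality in \eqref{eq:main} is strict, so we are done.

In case (2) let $g\colon X\to M$ be the given map and let $\eta$ be a K\"ahler form on $M$. The form $f^*g^*\eta$ is semipositive, and it has rank at least two on a non-empty open subset of $Y$. Its class $D\in H$ is therefore nef and satisfies $\int_Y D^2\omega^{n-2}>0$ for every K\"ahler class $\omega$. By Proposition \ref{prop:nef} the second inequality in \eqref{eq:main} is strict.

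For the remaining cases we record a consequence of Proposition \ref{prop:products} and the injectivity of $f^*$. If $h^{2,2}(X)<h^{1,1}(X)$, there is a non-zero class $F\in H^{1,1}(X,\bR)$ such that
\begin{equation}\label{eq:F}
F\,x\,y=0\qquad\text{for all }x,y\in H^{1,1}(X,\bR).
\end{equation}

\section{Proof of the main result for complete varieties}

Let $X$ be a smooth complete variety of dimension $n$, and let $N\subseteq H^{1,1}(X,\bR)$ be the span of the first Chern classes of line bundles. To exclude a class satisfying \eqref{eq:F}, we show that cohomology classes of high degree lie in the ideal generated by $N$.

We use two results of Deligne. Let $P$ be a dense open subset of a smooth complete variety $\overline P$.
\begin{enumerate}
\item[(A)] The image of $H^j(\overline P)\to H^j(P)$ is the lowest weight part $W_jH^j(P)$. In particular it does not depend on $\overline P$ (\cite[Corollaire 3.2.17]{DeligneII}).
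\item[(B)] If $\overline P\smallsetminus P$ is a union of smooth divisors, the kernel of this map is the sum of the images of their Gysin maps (\cite[Corollaire 8.2.8]{DeligneIII}).
\end{enumerate}

\begin{prop}\label{prop:torsor}
Let $p\colon P\to X$ be a $\bG_m^r$-torsor such that $P$ is quasi-projective. Then $H^j(X)=N\cdot H^{j-2}(X)$ for all $j>n+r$.
\end{prop}

\begin{proof}
There are line bundles $L_1,\dots,L_r$ on $X$ such that $P$ is the fibre product of the complements of their zero sections. We compare two compactifications of $P$.

\vspace{0.5em}

\noindent{\sc Step 1: A compactification over $X$.}
Let $\overline P\to X$ be the fibre product of the $\bP^1$-bundles obtained by adding a section at infinity to each $L_k$. The complement of $P$ consists of the smooth divisors $D_k^0$ and $D_k^\infty$ on which the $k$-th coordinate is $0$ or $\infty$. By the projective bundle formula, the classes $[D_k^0]$ generate $H^*(\overline P)$ as an algebra over $H^*(X)$. These classes vanish on $P$, so (A) gives
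$$W_jH^j(P)=p^*H^j(X).$$

The projective bundle formula also shows that $H^*(\overline P)$ surjects onto the cohomology of each boundary divisor. By (B) and the projection formula, the kernel of $H^*(\overline P)\to H^*(P)$ is therefore the ideal generated by the classes $[D_k^0]$ and $[D_k^\infty]$.

If $x\in H^j(X)$ satisfies $p^*x=0$, its pull-back to $\overline P$ lies in this ideal. We restrict to the zero section $\bigcap_k D_k^0\cong X$. There $[D_k^\infty]$ becomes $0$ and $[D_k^0]$ becomes $c_1(L_k)$. This shows that
\begin{equation}\label{eq:kernel}
\ker\big(p^*\colon H^j(X)\to H^j(P)\big)\subseteq N\cdot H^{j-2}(X).
\end{equation}

\vspace{0.5em}

\noindent{\sc Step 2: A projective compactification.}
As $P$ is smooth and quasi-projective, it is open in a smooth projective variety $P'$ of dimension $n+r$. Let $A$ be an ample line bundle on $P'$. The map $\Pic(X)\to\Pic(P)$ is surjective, because $P$ is open in a vector bundle over the smooth variety $X$. So $c_1(A)|_P=p^*\nu$ for some $\nu\in N$.

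For $j>n+r$ the hard Lefschetz theorem on $P'$ gives $H^j(P')=c_1(A)\cdot H^{j-2}(P')$. We restrict this equality to $P$. By (A) and Step 1 we obtain
$$p^*H^j(X)=p^*\big(\nu\cdot H^{j-2}(X)\big).$$
Together with \eqref{eq:kernel} this proves the proposition.
\end{proof}

We can now prove case (3) of Theorem \ref{thm:main}. If $r\leq n-5$, then $2n-4>n+r$. Applying Proposition \ref{prop:torsor} in degrees $2n-2$ and $2n-4$ gives
$$H^{2n-2}(X)=N\cdot N\cdot H^{2n-6}(X).$$
A class $F$ satisfying \eqref{eq:F} thus annihilates $H^{2n-2}(X)$, and is zero by Poincar\'e duality. Hence $h^{2,2}(X)\geq h^{1,1}(X)$.

Case (4) reduces to case (3) by the usual construction of Cox rings, which we recall. Since $b_1(X)=0$, we have $H^1(X,\cO_X)=0$. The group $\Pic(X)$ is therefore finitely generated, and its rank $r\leq n-5$ is the Picard number. Choose line bundles $L_1,\dots,L_r$ generating a subgroup of finite index, and let $p\colon P\to X$ be the corresponding $\bG_m^r$-torsor.

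Let $X'\subseteq X$ be a non-empty affine open subset. Its complement has pure codimension one, so it is the support of an effective Cartier divisor $B$. Replacing $B$ by a multiple, we may assume that $\cO_X(B)$ is a tensor product of powers of the $L_k$. Then $p^*\cO_X(B)$ is trivial. The canonical section of $\cO_X(B)$ thus defines a regular function on $P$ whose non-vanishing locus is the affine variety $p^{-1}(X')$. These loci cover $P$, so $P$ is quasi-affine and in particular quasi-projective. This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{Fibres of non-projective resolutions}

Proposition \ref{prop:nef} applies to subspaces of $H^{1,1}$, and so it also has a local consequence. For a projective resolution the following inequality is obtained by intersecting with a relatively ample class. We show that projectivity is not needed.

\begin{prop}
Let $\pi\colon X\to Z$ be a bimeromorphic holomorphic map from a compact complex manifold of dimension $n\geq 3$ to a normal projective variety. Then every point $z\in Z$ satisfies
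$$b_{2n-4}(\pi^{-1}(z))\geq b_{2n-2}(\pi^{-1}(z)).$$
\end{prop}

\begin{proof}
Let $S_1,\dots,S_m$ be the irreducible components of $\pi^{-1}(z)$ of dimension $n-1$, so that $m=b_{2n-2}(\pi^{-1}(z))$. As $X$ is Moishezon, there is a modification $f\colon Y\to X$ with $Y$ smooth and projective. Let $D$ be the pull-back to $Y$ of an ample class on $Z$. It is nef and big. By Kodaira's lemma it is the sum of an ample class and the class of an effective $\bQ$-divisor, so it admits a Kodaira decomposition. It also satisfies $\int_Y D^2\omega^{n-2}>0$ for every K\"ahler class $\omega$, as in Section \ref{sec:classC}.

Put $s_k:=f^*[S_k]$. A general hyperplane section of $Z$ misses $z$, so $Ds_k=0$ for all $k$.

We claim that the rational classes $D,s_1,\dots,s_m$ are linearly independent. Multiplying a rational relation by $D^{n-1}$ shows that $D$ does not occur in it. The relation then gives a numerically trivial divisor $\sum c_kf^*S_k$ that is exceptional over $Z$. Such a divisor is zero, by the negativity lemma \cite[Lemma 3.39]{KollarMori} applied to it and to its negative. Pushing forward to $X$ shows that all $c_k$ vanish.

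The span $H$ of these classes therefore has dimension $m+1$, and Proposition \ref{prop:nef} gives $\dim(H\cdot H)\geq m+1$. The space $H\cdot H$ is spanned by $D^2$ and the products $s_ks_l$. Hence the classes $[S_k][S_l]$ span a subspace of dimension at least $m$ in $H^4(X)\cong H_{2n-4}(X)$. Each of them is the push-forward of a homology class on $S_k$, so this subspace lies in the image of $H_{2n-4}(\pi^{-1}(z))$.
\end{proof}

\end{document}
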